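\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\FE}{FE}
\DeclareMathOperator{\MCF}{MCF}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\textmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\FEw}{\FE_s(\R^+)^{\mathrm{dec}}_\omega}
\newcommand{\FEone}{\FE_s(\R^+)_1}

\begin{document}

\title[Direct proofs for Hecke triangle groups]{Period functions and the Selberg zeta
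function for Hecke triangle groups: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller and Pohl identified the Maass cusp forms for a cofinite Hecke triangle group with
the regular $1$-eigenfunctions of one transfer operator, and its Selberg zeta function with
the Fredholm determinant of another. We prove both results without cohomology and without
cross sections for the geodesic flow. The entries of certain matrices turn an eigenfunction
into the increments of a continuous periodic function, and the Poisson transform of these
increments is the cusp form. The zeta function is obtained from the normal form in a free
product.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

For an integer $q\ge3$, let $G_q$ be the Hecke triangle group, acting on the hyperbolic plane
$\h$. We are concerned with its Maass cusp forms and with its Selberg zeta function
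\[
 Z(s)=\prod_{[p]}\prod_{k=0}^\infty\big(1-N(p)^{-s-k}\big).
\]
The classes $[p]$ are the primitive hyperbolic conjugacy classes of $G_q$, and $\log N(p)$ is
the length of the corresponding periodic geodesic. The product converges absolutely for
$\Rea s>1$ \cite{Hej83}. For the modular group $G_3$, both objects are governed by continued
fractions. Mayer \cite{May90,May91} expressed $Z$ through the transfer operator of the Gauss
map. Lewis and Zagier \cite{LZ01} matched the cusp forms with the solutions of a three-term
functional equation (see also \cite{Bru97}).

M\"oller and Pohl \cite{MP13} extended these results to all $q$. They showed that the cusp
forms with eigenvalue $s(1-s)$ are isomorphic to a space of $1$-eigenfunctions of a ``slow''
transfer operator $\mc L_{F,s}$, called period functions, and that
\[
 Z(s)=\det(1-\mc L_{H,s})
\]
for a ``fast'' transfer operator $\mc L_{H,s}$. Their proofs rest on two long works. The
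cusp form belonging to a period function is supplied by the cohomological theorem of
Bruggeman, Lewis and Zagier \cite{BLZ15}, whose proof passes through boundary germs of
eigenfunctions. Periodic geodesics are counted with the symbolic dynamics of \cite{Poh10}.
The later accounts \cite{Poh12,PZ20} also rely on \cite{BLZ15}, and the recent extension
\cite{BCMP26} to rank one follows its method. The proofs below use neither work.

Section~\ref{part1} treats period functions (Theorem~\ref{thmA}). The inverse branches of the
slow system generate a semigroup of nonnegative matrices. To an element $\textmat abcd$ of it
and a period function $\psi$ we attach
\[
 \text{the interval }\ [b/d,\,a/c]\qquad\text{and the weight }\ d^{-2s}\psi(c/d).
\]
The functional equation says exactly that these weights add up under subdivision. They are
therefore the increments of a function $\Phi$, which turns out to be continuous and periodic.
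Up to an explicit constant, the cusp form is the Stieltjes integral
\[
 u(x+iy)=\int_\R\Big(\frac{y}{(t-x)^2+y^2}\Big)^s\,d\Phi(t).
\]
Only the invariance under $z\mapsto-1/z$ needs an argument, and it follows by comparing two
Riemann sums. The proof uses less than the definition of a period function provides: one
derivative, and a limit at each end of $\R^+$. Analyticity and the matching asymptotic
expansions are thus automatic. The cohomological statement in \cite{MP13} becomes a corollary.

Section~\ref{part2} treats the zeta function (Theorem~\ref{thmB}), including meromorphic
continuation and factorization. The same matrices are the syllables of the normal form in
$G_q=\Z/2*\Z/q$, so the conjugacy theorem for free products replaces the coding of geodesics.
The analysis is that of Ruelle \cite{Rue76} and Mayer \cite{May90}, as in \cite{MP13}, with a
simpler choice of domains. It bounds the order of the poles by $2$ instead of $4$. We do not
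discuss the conjecture in \cite{MP13} comparing the eigenfunctions of the two operators, which
was settled by Adam and Pohl \cite{AP20}.

Several ingredients are due to others. The integral transform from cusp forms to period
functions is that of \cite{LZ01}, applied as in \cite{MP13}. The telescoping in
Lemma~\ref{estimate} is a one-sided average in the sense of \cite{LZ01,BLZ15}. The object
$d\Phi$ is Helgason's boundary distribution. Its relation to period functions is discussed in
\cite{LZ01,Bru97}, and Otal \cite{Ota98} showed that for bounded eigenfunctions it is the
derivative of a H\"older function. Its relation to eigenfunctions of transfer operators is
studied in \cite{LT08,GLP14}. For $q=3$, Manin \cite{Man08} attached finitely additive interval
functions to period functions. Closest to Proposition~\ref{primitive} is the continuity theorem
of Bettin and Drappeau \cite{BD22} for quantum modular forms of positive weight, again for
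$q=3$. What we add, and have not seen elsewhere, is the use of $\Phi$ to \emph{construct} the
cusp form from the period function (Proposition~\ref{poisson}). Finally, Lewis and Zagier
\cite{LZ97} proved Mayer's theorem by counting conjugacy classes algebraically, and the normal
forms in Section~\ref{part2} appear in \cite{Poh16}, where they are derived from the cross
section.

\section{Preliminaries}

\subsection{Hecke triangle groups}

Put $\lambda=2\cos\frac\pi q$ and
\[
 T=\mat1\lambda01,\qquad S=\mat0{-1}10,\qquad U=TS,\qquad Q=\mat0110 .
\]
The group $G_q=\langle S,T\rangle\subseteq\PSL(2,\R)$ is the free product of $\langle S\rangle$
and $\langle U\rangle$, which have orders $2$ and $q$. Its cusps are the points of
$G_q.\infty$, and its parabolic elements are conjugate to powers of $T$. With
$\xi_k=\sin\frac{k\pi}q/\sin\frac\pi q$, the elements $U^kS$ are represented by
\[
 A_k=\mat{\xi_k}{\xi_{k+1}}{\xi_{k-1}}{\xi_k},\qquad k=1,\dots,q-1 .
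\]
We have $\xi_0=\xi_q=0$, and $\xi_k\ge1$ for $0<k<q$. Moreover $A_1=T$ and
\begin{equation}\label{sym}
 A_k^\top=QA_kQ=A_{q-k}.
\end{equation}

A \emph{word} of length $n\ge0$ is a product $w=A_{k_1}\cdots A_{k_n}$. We call it
\emph{parabolic} if it is a power (possibly empty) of $A_1$ or of $A_{q-1}$, and
\emph{hyperbolic} otherwise. If $w=\textmat abcd$, we write $v_w=(c,d)$ and $\|w\|=c+d$. The
interval
\[
 I_w=[w.0,w.\infty]=[b/d,\,a/c]\subseteq[0,\infty]
\]
is a \emph{cell of level $n$}. It has length $1/(cd)$, and it is bounded unless $w$ is a power
of $T$.

\begin{lemma}\label{words}
Let $w$ and $w'$ be words.
\begin{enumerate}[{\rm(i)}]
\item The cells $I_{wA_1},\dots,I_{wA_{q-1}}$ subdivide $I_w$.
\item We have $\|ww'\|\ge\|w\|$. If $w'$ is hyperbolic, then all its entries are at least $1$,
and $\|ww'\|\ge2\|w\|$.
\item If $I_w\subseteq[0,\lambda]$ has level $n$, then $\|w\|>n$. On every bounded interval the
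mesh of the cells of level $n$ tends to $0$.
\item If $w$ is hyperbolic, then $T^jSw$ equals a word in $G_q$ for some $j\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) holds because $A_1.\infty=\infty$, $A_k.0=A_{k+1}.\infty$ and $A_{q-1}.0=0$.

(ii) The letters $A_k$ are nonnegative with diagonal entries at least $1$. So a word dominates
each of its letters entrywise. The only entries of letters below $1$ are the lower left one of
$A_1$ and the upper right one of $A_{q-1}$.

(iii) The first letter of $w$ is not $A_1$, so it has $c,d\ge1$. Each further letter raises
$c+d$ by at least $1$. Hence $1/(cd)\le2/\|w\|<2/n$. Every bounded cell is a translate
$T^j.I_w$ of such a cell.

(iv) Write $w=A_{q-1}^{j-1}A_kw''$ with $k\le q-2$. In $G_q$ we have $SA_{q-1}=T^{-1}S$ and
$TSA_k=A_{k+1}$. Thus $T^jSw=A_{k+1}w''$.
\end{proof}

\subsection{Maass cusp forms}

Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$. The space $\MCF_s$ of Maass cusp forms consists
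of the $G_q$-invariant solutions of $\Delta u=s(1-s)u$ on $\h$ that grow at most polynomially
as $y\to\infty$ and satisfy $\int_0^\lambda u(x+iy)\,dx=0$. Such a function has an expansion
\begin{equation}\label{fourier}
 u(x+iy)=\sum_{0\ne\nu\in\frac{2\pi}\lambda\Z}\rho(\nu)\sqrt y\,K_{s-1/2}(|\nu|y)\,e^{i\nu x},
\end{equation}
and $u$ and $\nabla u$ decay exponentially as $y\to\infty$ \cite[Chap.~3]{Iwa02}. The invariant
functions $|u|$ and $y|\nabla u|$ are therefore bounded on $\h$. For $\Rea s>0$ and $\nu\neq0$
we use the classical integrals \cite[10.32.11, 10.43.19]{DLMF}
\begin{align}
 \int_\R\Big(\frac y{t^2+y^2}\Big)^se^{i\nu t}\,dt
  &=\frac{2\sqrt\pi}{\Gamma(s)}\Big(\frac{|\nu|}2\Big)^{s-1/2}\sqrt y\,K_{s-1/2}(|\nu|y),
  \label{basset}\\
 \int_0^\infty y^{s+1/2}K_{s-1/2}(|\nu|y)\,dy
  &=2^{s-1/2}\,\Gamma(s+\tfrac12)\,|\nu|^{-s-3/2}.\label{mellin}
\end{align}

\subsection{Fredholm determinants}\label{fredholm}

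We use the following facts from \cite{Gro56}. Let $L=\sum_m\ell_m\otimes e_m$ be an operator on
a Banach space, with $\|\ell_m\|\,\|e_m\|\le C\theta^m$ for some $\theta<1$. Then $L$ is nuclear
of order $0$, its trace is $\sum_m\ell_m(e_m)$, and
\begin{equation}\label{minors}
 \det(1-zL)=\sum_{n\ge0}(-z)^n\sum_{m_1<\dots<m_n}\det\big(\ell_{m_i}(e_{m_j})\big)_{i,j}
\end{equation}
is entire in $z$. By Hadamard's inequality, the series has a convergent majorant depending only
on $C$, $\theta$ and $|z|$. The determinant equals $\prod(1-z\mu)$ over the nonzero eigenvalues
$\mu$ of $L$, counted with algebraic multiplicity. For small $z$ it also equals
$\exp\big(-\sum_{n\ge1}\frac{z^n}n\Tr L^n\big)$.

\section{Maass cusp forms and period functions}\label{part1}

Throughout this section $\sigma=\Rea s>0$.

\subsection{Slow transfer operator}

For $g=\textmat abcd$ put $\tau_s(g^{-1})f(t)=|ct+d|^{-2s}f(g.t)$, and let $g_k=A_k^{-1}$. The
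slow transfer operator is $\mc L_{F,s}=\sum_{k=1}^{q-1}\tau_s(g_k)$. The space $\FEw$ of
\emph{period functions} in \cite{MP13} consists of the real-analytic $\psi\colon\R^+\to\C$ with
$\psi=\mc L_{F,s}\psi$ that have asymptotic expansions
\begin{equation}\label{asymp}
 \psi(t)\sim\sum_{m\ge0}C_mt^m\quad(t\to0),\qquad
 t^{2s}\psi(t)\sim\sum_{m\ge0}(-1)^{m+1}C_mt^{-m}\quad(t\to\infty).
\end{equation}
It is contained in the space $\FEone$ of all $\psi\in C^1(\R^+)$ with $\psi=\mc L_{F,s}\psi$
for which $\lim_{t\to0}\psi(t)$ and $\lim_{t\to\infty}t^{2s}\psi(t)$ exist in $\C$.

For $\psi\in\FEone$ we always write
\[
 \Psi(c,d)=d^{-2s}\psi(c/d).
\]
This function is homogeneous of degree $-2s$. Because of the two limits, it extends
continuously to $[0,\infty)^2\setminus\{0\}$. Since
$\tau_s(g_k)\psi(t)=\Psi\big((t,1)A_k^\top\big)$, the identity \eqref{sym} turns
$\psi=\mc L_{F,s}\psi$ into
\begin{equation}\label{FE}
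 \Psi(v)=\sum_{k=1}^{q-1}\Psi(vA_k)\qquad\text{for row vectors }v\in[0,\infty)^2\setminus\{0\}.
\end{equation}

Let $R(t,z)=y/|t-z|^2$, and let $[u,f]=u_zf\,dz+uf_{\bar z}\,d\bar z$ be Green's form. For
$u\in\MCF_s$ set
\[
 \psi_u(t)=\int_0^{\infty}[u,R(t,\cdot)^s].
\]
Here and below, integrals of forms between two boundary points are taken along the geodesic.

\begin{thm}\label{thmA}
Let $\Rea s>0$. The map $u\mapsto\psi_u$ is a linear isomorphism from $\MCF_s$ onto $\FEw$.
Moreover, $\FEw=\FEone$.
\end{thm}

Proposition~\ref{forward} shows that the map is well defined. Propositions~\ref{primitive}
and~\ref{poisson} construct an injective map $P\colon\FEone\to\MCF_s$, and
Proposition~\ref{inverse} shows that a multiple of $P$ is the inverse.

\subsection{From cusp forms to period functions}

For $v=(c,d)\in\R^2\setminus\{0\}$ let $k_v(z)=(y/|cz+d|^2)^s$. Then $k_v\circ g=k_{vg}$ for
$g\in\PSL(2,\R)$. In particular every $k_v$ is, like $k_{(0,1)}=y^s$, an eigenfunction of
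$\Delta$ with eigenvalue $s(1-s)$. So $[u,k_v]$ is closed for $u\in\MCF_s$. It decays
exponentially at each cusp, as one sees by moving the cusp to $\infty$. Its integrals between
cusps therefore converge, and by Stokes' theorem they are additive. We define
\[
 \Psi_u(v)=\int_\infty^0[u,k_v].
\]
For $g\in G_q$ we have $g^*[u,k_v]=[u,k_{vg}]$, and hence
\begin{equation}\label{equiv}
 \Psi_u(vg)=\int_{g.\infty}^{g.0}[u,k_v],\qquad\text{in particular}\quad\Psi_u(vS)=-\Psi_u(v).
\end{equation}
We also note that on vertical lines
\begin{equation}\label{vertical}
 [u,f]=\tfrac i2(u_xf-uf_x)\,dy+\tfrac12\,d(uf).
\end{equation}

\begin{prop}\label{forward}
If $u\in\MCF_s$, then $\Psi_u$ is smooth on $\R^2\setminus\{0\}$, and $\psi_u=\Psi_u(\cdot,1)$
belongs to $\FEw$.
\end{prop}

\begin{proof}
Since $R(t,\cdot)^s=k_{(t,1)S}$, \eqref{equiv} gives $\psi_u(t)=\Psi_u(t,1)$. Clearly $\Psi_u$
is even and homogeneous of degree $-2s$. It satisfies \eqref{FE} by \eqref{equiv}, additivity
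and Lemma~\ref{words}(i).

On the imaginary axis, $u$ and $\nabla u$ decay faster than any power of $y+1/y$. There
$|cz+d|^2=c^2y^2+d^2$, so each $v$-derivative of $k_v$ and of $\nabla k_v$ is bounded by a power
of $y+1/y$, locally uniformly in $v$. Hence $\Psi_u$ is smooth. For $v=(t,1)$ the integrand
extends holomorphically to $|\arg t|<\pi/4$ with bounds of the same kind, so $\psi_u$ is
real-analytic on $\R^+$. Finally, $t^{2s}\psi_u(t)=\Psi_u(1,1/t)=-\Psi_u(-1/t,1)$. Both
expansions in \eqref{asymp} therefore come from the Taylor series of $\Psi_u(\cdot,1)$ at $0$.
\end{proof}

\subsection{From period functions to cusp forms}

Fix $\psi\in\FEone$.

\begin{lemma}\label{estimate}
There is $C>0$ such that $|\Psi(c,d)|+|c\,\partial_c\Psi(c,d)|\le C(c+d)^{-2\sigma}$ for all
$c,d>0$.
\end{lemma}

\begin{proof}
The bound for $\Psi$ follows from homogeneity and continuity. Separating the term $k=1$ in the
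functional equation gives
\[
 \psi(t)-\psi(t+\lambda)=t^{-2s}h(1/t),\qquad
 h(x)=\sum_{k=2}^{q-1}\Psi(\xi_k+\xi_{k+1}x,\ \xi_{k-1}+\xi_kx).
\]
The arguments of $\Psi$ stay in the open quadrant for $0\le x\le1$, so $h\in C^1([0,1])$. Also
$h(0)=0$, because $t^{2s}\psi(t)$ converges as $t\to\infty$. Thus
$\psi'(t)-\psi'(t+\lambda)=O(t^{-2\sigma-2})$ for $t\geq1$. As $\psi$ tends to $0$ at infinity,
it is the sum of the differences $\psi(t+n\lambda)-\psi(t+(n+1)\lambda)$ over $n\ge0$. Termwise
differentiation gives $\psi'(t)=O(t^{-2\sigma-1})$, which is the claim for $c\ge d$.

By \eqref{sym}, the function $(c,d)\mapsto\Psi(d,c)$ satisfies the same hypotheses as $\Psi$. So
$d\,\partial_d\Psi$ obeys the bound for $d\ge c$. Now use Euler's relation
$c\,\partial_c\Psi+d\,\partial_d\Psi=-2s\Psi$.
\end{proof}

\begin{prop}\label{primitive}
There is a unique continuous $\lambda$-periodic function $\Phi\colon\R\to\C$ with $\Phi(0)=0$
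such that
\begin{equation}\label{increment}
 \Phi(w.\infty)-\Phi(w.0)=\Psi(v_w)\qquad\text{for every bounded cell }I_w.
\end{equation}
\end{prop}

\begin{proof}
We have $v_{wA_k}=v_wA_k$. So \eqref{FE} says that the weight $\Psi(v_w)$ of $I_w$ is additive
under subdivision. Hence \eqref{increment} and $\Phi(0)=0$ consistently define $\Phi$ on the set
$X$ of endpoints of cells in $[0,\lambda]$. This set is dense by Lemma~\ref{words}(iii). Since
$(0,1)A_1=(0,1)$, equation \eqref{FE} at $v=(0,1)$ gives
\[
 \Phi(\lambda)=\sum_{k=2}^{q-1}\Psi(v_{A_k})=0.
\]
Moreover $v_{Tw}=v_w$. It therefore suffices to show that $\Phi$ is uniformly continuous on $X$,
and to extend it by continuity and periodicity.

Let $I_w\subseteq[0,\lambda]$, let $p$ be a parabolic word, and let $1\le k\le q-1$. The cells
$I_w$ and $I_{wp}$ share an endpoint, and $I_{wpA_k}$ is one of the $q-1$ pieces of $I_{wp}$. By
Lemma~\ref{estimate}, both $\Phi(wp.0)$ and $\Phi(wpA_k.0)$ differ from $\Phi(w.0)$ by at most
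$(q+2)C\|w\|^{-2\sigma}$.

Now let $w'$ be any word. Repeatedly split off its shortest hyperbolic initial segment. This
gives $w'=b_1\cdots b_mp$, where $p$ is parabolic and each $b_i$ is hyperbolic and consists of a
parabolic word followed by one letter. By Lemma~\ref{words}(ii) we have
$\|wb_1\cdots b_i\|\ge2^i\|w\|$. Consequently
\[
 |\Phi(ww'.0)-\Phi(w.0)|\le(q+2)C\,\|w\|^{-2\sigma}\sum_{i\ge0}4^{-i\sigma}.
\]
Every point of $X\cap I_w$ is $w.\infty$ or has the form $ww'.0$. So by Lemma~\ref{words}(iii),
the oscillation of $\Phi$ on each cell of level $n$ in $[0,\lambda]$ is $O(n^{-2\sigma})$. For
fixed $n$, any two sufficiently close points lie in the same or in adjacent cells of level $n$.
This proves uniform continuity.
\end{proof}

As $\Phi$ is continuous and bounded and $\sigma>0$, we can define
\[
 P\psi(z)=\int_\R R(t,z)^s\,d\Phi(t)=-\int_\R\Phi(t)\,\partial_t\big(R(t,z)^s\big)\,dt .
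\]
The first integral is an improper Riemann--Stieltjes integral, and the second converges
absolutely.

\begin{prop}\label{poisson}
The map $P$ is a linear injection of $\FEone$ into $\MCF_s$.
\end{prop}

\begin{proof}
The second integral shows that $P\psi$ is $\lambda$-periodic, is $O(y^{-\sigma})$, and satisfies
$\Delta P\psi=s(1-s)P\psi$. Let $\widehat\Phi(\nu)$ be the Fourier coefficient of $\Phi$ at
$e^{i\nu t}$. By Fubini's theorem, an integration by parts and \eqref{basset}, the function
$P\psi$ has no constant term, and its coefficients in the sense of \eqref{fourier} are
\begin{equation}\label{coeff}
 i\nu\,\widehat\Phi(\nu)\,\frac{2\sqrt\pi}{\Gamma(s)}\Big(\frac{|\nu|}2\Big)^{s-1/2}.
\end{equation}

We show that $P\psi$ is invariant under $S$. Let $w=\textmat abcd$ be a hyperbolic word, with
$I_w=[\alpha,\beta]$. The word $T^jSw$ from Lemma~\ref{words}(iv) has bottom row
$(a,b)=(\beta c,\alpha d)$, and its cell is $[S.\alpha,S.\beta]+j\lambda$. Hence
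\[
 \Phi(S.\beta)-\Phi(S.\alpha)=\Psi(a,b)=\alpha^{-2s}\,\Psi(c\beta/\alpha,\,d).
\]
We have $(c+d)^2\ge cd=(\beta-\alpha)^{-1}$, so Lemma~\ref{estimate} gives
\[
 |\Psi(c\beta/\alpha,d)-\Psi(c,d)|\le C\log(\beta/\alpha)\,(c+d)^{-2\sigma}
 \le C\alpha^{-1}(\beta-\alpha)^{1+\sigma}.
\]
Together with $R(S.\alpha,S.z)=\alpha^2R(\alpha,z)$, this yields
\[
 R(S.\alpha,S.z)^s\big(\Phi(S.\beta)-\Phi(S.\alpha)\big)
 =R(\alpha,z)^s\Big(\Phi(\beta)-\Phi(\alpha)+O\big(\alpha^{-1}(\beta-\alpha)^{1+\sigma}\big)\Big).
\]
The interval $K_n=[1/(n\lambda),\,n\lambda]$, $n\ge2$, is the union of the cells of the
hyperbolic words of length $n$. Sum the last formula over the cells of level $m$ in $K_n$, and
let $m\to\infty$. The mesh tends to $0$, and hence so does the total error. The two sides are
Riemann--Stieltjes sums, so
\[
 \int_{S.K_n}R(t,S.z)^s\,d\Phi(t)=\int_{K_n}R(t,z)^s\,d\Phi(t).
\]
Letting $n\to\infty$ and using the continuity of $\Phi$ at $0$, we get
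\[
 \int_{-\infty}^0R(t,S.z)^s\,d\Phi(t)=\int_0^\infty R(t,z)^s\,d\Phi(t).
\]
This identity and the one obtained from it by replacing $z$ with $S.z$ give
$P\psi(S.z)=P\psi(z)$. Thus $P\psi\in\MCF_s$.

Suppose that $P\psi=0$. Then $\Phi$ is constant by \eqref{coeff}. By \eqref{increment}, $\psi$
vanishes at $c/d=w^\top.0$ for every bounded cell $I_w$. Transposition permutes the words by
\eqref{sym}, so these points include all positive left endpoints of cells. These are dense in
$\R^+$, and hence $\psi=0$.
\end{proof}

\begin{prop}\label{inverse}
For $u\in\MCF_s$ we have $P\psi_u=\kappa u$, where
$\kappa=-i\sqrt\pi\,\Gamma(s+\frac12)/\Gamma(s)\ne0$.
\end{prop}

\begin{proof}
For $x\in\R$ put
\[
 G(x)=\int_x^\infty[u,y^s]=\frac i2\int_0^\infty u_x(x+iy)\,y^s\,dy,
\]
where we used \eqref{vertical}. The function $yu_x$ is bounded and decays exponentially, so $G$
is continuous and $\lambda$-periodic. For a bounded cell $I_w$, additivity and \eqref{equiv} give
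\[
 G(w.\infty)-G(w.0)=\int_{w.\infty}^{w.0}[u,k_{(0,1)}]=\Psi_u(v_w).
\]
Hence $G-G(0)$ is the function $\Phi$ attached to $\psi_u$. By \eqref{fourier} and
\eqref{mellin},
\[
 \widehat\Phi(\nu)=-\tfrac\nu2\,2^{s-1/2}\,\Gamma(s+\tfrac12)\,|\nu|^{-s-3/2}\rho(\nu)
 \qquad(\nu\ne0).
\]
With this value, \eqref{coeff} equals $\kappa\rho(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The map $u\mapsto\psi_u$ takes values in $\FEw\subseteq\FEone$, and it is injective by
Proposition~\ref{inverse}. Given $\psi\in\FEone$, put $u=\kappa^{-1}P\psi\in\MCF_s$. Then
$P\psi_u=P\psi$, so $\psi=\psi_u$ by Proposition~\ref{poisson}.
\end{proof}

\subsection{Parabolic cohomology}

We deduce the cohomological formulation in \cite{MP13}. Let $\mc V$ be the space of functions
$\varphi\in C^\infty(\R)$ that are real-analytic off a finite set and for which
$\tau_s(S)\varphi$ extends smoothly to $\R$. A cocycle is a map $c\colon G_q\to\mc V$ with
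$c_{gh}=\tau_s(h^{-1})c_g+c_h$. It is parabolic if $c_p\in(\tau_s(p^{-1})-1)\mc V$ for all
parabolic $p\in G_q$. The space $H^1_{\mathrm{par}}(G_q;\mc V)$ is the quotient of the parabolic
cocycles by the coboundaries $g\mapsto\tau_s(g^{-1})\varphi-\varphi$.

\begin{cor}
Each class in $H^1_{\mathrm{par}}(G_q;\mc V)$ has a unique representative $c$ with $c_T=0$. The
map $[c]\mapsto c_S|_{\R^+}$ is an isomorphism onto $\FEw$.
\end{cor}

\begin{proof}
The representative exists by definition. It is unique because a $T$-invariant element of
$\mc V$ is periodic and tends to $0$, hence vanishes. For such $c$ the function
$\varphi=c_S=c_U$ satisfies $\tau_s(S)\varphi=-\varphi$ and
$\sum_{k=0}^{q-1}\tau_s(U^{-k})\varphi=0$. Applying $\tau_s(S)$ to the latter relation gives
$\varphi=\mc L_{F,s}\varphi$. So $\varphi|_{\R^+}$ lies in $\FEone=\FEw$, and it determines $c$.

Conversely, for $u\in\MCF_s$ the integrals $c_g(t)=\int_{g^{-1}.\infty}^\infty[u,R(t,\cdot)^s]$
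satisfy the cocycle relation, with $c_T=0$ and $c_S=\Psi_u(\cdot,1)\in\mc V$. This cocycle is
parabolic because every parabolic element is conjugate to a power of $T$. Surjectivity now
follows from Theorem~\ref{thmA}.
\end{proof}

\subsection{Odd and even Maass cusp forms}

A cusp form $u$ is even or odd according as $u^*=u$ or $u^*=-u$, where $u^*(z)=u(-\bar z)$. A
prime on a sum over $k$ means that the term $k=q/2$, if present, has weight $\frac12$.

\begin{cor}
We have $u^*=\pm u$ if and only if $\tau_s(Q)\psi_u=\pm\psi_u$. This condition and the equation
$\psi=\mc L_{F,s}\psi$ are together equivalent to the single equation
$\psi=(1\pm\tau_s(Q))\sum_{q/2\le k\le q-1}'\tau_s(g_k)\psi$.
\end{cor}

\begin{proof}
By \eqref{vertical} and \eqref{equiv}, $\Psi_{u^*}(c,d)=-\Psi_u(-c,d)=\Psi_u(d,c)$. This means
that $\psi_{u^*}=\tau_s(Q)\psi_u$. The second claim follows from $Qg_k=g_{q-k}Q$.
\end{proof}

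\section{The Selberg zeta function as a Fredholm determinant}\label{part2}

\subsection{Fast transfer operator}

We conjugate by $\mc T\colon t\mapsto(t-1)/(t+1)$, which maps $[0,\infty]$ onto $[-1,1]$. Put
$\eta_k=\mc TA_k\mc T^{-1}$ and $h_k=\eta_k^{-1}$. The map $Q$ becomes $J\colon x\mapsto-x$, and
$J\eta_kJ=\eta_{q-k}$. The \emph{branches} of type $1$, $r$ and $q-1$ are the elements of
\[
 \mc A_1=\{\eta_1^n\mid n\in\N\},\qquad\mc A_r=\{\eta_2,\dots,\eta_{q-2}\},\qquad
 \mc A_{q-1}=\{\eta_{q-1}^n\mid n\in\N\},
\]
respectively. A pair of types is \emph{admissible} unless it is $(1,1)$ or $(q-1,q-1)$.

\begin{lemma}\label{discs}
For $j\in\{1,r,q-1\}$ there are concentric open discs $\mc E_j'\Subset\mc E_j$ with real centres
and the following properties.
\begin{enumerate}[{\rm(i)}]
\item $J$ interchanges the discs of types $1$ and $q-1$ and preserves those of type $r$.
\item $1\in\mc E_1'$, and $\Rea x<1$ on $\overline{\mc E_r}\cup\overline{\mc E_{q-1}}$.
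\item $\eta.\overline{\mc E_i}\subseteq\mc E_j'$ whenever $(i,j)$ is admissible and
$\eta\in\mc A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc E_1$, $\mc E_r$, $\mc E_{q-1}$ have the diameters $(-\frac12,1+\eps)$,
$(-1+\delta,1-\delta)$, $(-1-\eps,\frac12)$. The branches are real M\"obius maps, so it suffices
to follow the diameters.

The finitely many branches of type $r$ come from positive matrices and map $[-1,1]$ into
$(-1,1)$. For small $\eps\le1$, and then small $\delta$, they map $[-1-\eps,1+\eps]$ into
$(-1+\delta,1-\delta)$. In the coordinate $\omega=2/(1-x)$, the branch $\eta_1^n$ is
$\omega\mapsto\omega+n\lambda$. It therefore maps $[-2,1)$ into $[-\frac15,1]$, a compact subset
of $\mc E_1$. Type $q-1$ is symmetric to type $1$. Now shrink each $\mc E_j$ slightly to get
$\mc E_j'$.
\end{proof}

We fix any discs with these properties; those written down in \cite{MP13} are another possible
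choice. Let $B(\mc E_j)$ be the space of continuous functions on $\overline{\mc E_j}$ that are
holomorphic inside, with the supremum norm. Let
$B(\mc E)=B(\mc E_1)\times B(\mc E_r)\times B(\mc E_{q-1})$, and define $B(\mc E')$ likewise.
For a branch $\eta$ put $\tau_s(\eta^{-1})f=(\eta')^s\,f\circ\eta$, where the power is the
holomorphic continuation from the real diameter. Also put $\tau_s(J)f=f\circ J$. The fast
transfer operator of \cite{MP13} is
\begin{equation}\label{fast}
 (\mc L_{H,s}f)_i=\sum_{j\colon(i,j)\text{ admissible}}\ \sum_{\eta\in\mc A_j}
 \tau_s(\eta^{-1})f_j,\qquad f\in B(\mc E).
\end{equation}
Its even and odd parts act on $B(\mc E_{q-1})\times B(\mc E_r)$. They are
\[
 \mc L_{H,s}^\pm=\mat{\pm\tau_s(J)\mc N_s}{\mc K_s^\pm}{(1\pm\tau_s(J))\mc N_s}{\mc K_s^\pm},
\]
where $\mc N_s=\sum_{n\ge1}\tau_s(h_{q-1}^n)$ and
$\mc K_s^\pm=(1\pm\tau_s(J))\sum_{q/2\le k\le q-2}'\tau_s(h_k)$. The weight $\frac12$ for even
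$q$ is the correction to \cite{MP13} made in \cite{Poh16}.

\begin{thm}\label{thmB}
For $\Rea s>\frac12$, the operators $\mc L_{H,s}$ and $\mc L_{H,s}^\pm$ are nuclear of order $0$.
They extend meromorphically to $\C$ as such operators, with at most simple poles, all of the form
$s=(1-k)/2$ with $k\in\N_0$. For $\Rea s>1$,
\[
 Z(s)=\det(1-\mc L_{H,s})=\det(1-\mc L_{H,s}^+)\det(1-\mc L_{H,s}^-).
\]
The three determinants are meromorphic on $\C$, with poles at most at these points. The poles
have order at most $2$ for $\mc L_{H,s}$ and at most $1$ for $\mc L_{H,s}^\pm$.
\end{thm}

The next three subsections contain the proof.

\subsection{Nuclearity and meromorphic continuation}\label{nuclear}

By Lemma~\ref{discs}(iii) we have $\mc L_{H,s}=\mc M_s\iota$. Here
$\iota\colon B(\mc E)\to B(\mc E')$ is the restriction, and $\mc M_s\colon B(\mc E')\to B(\mc E)$
is given by \eqref{fast}. Expanding in Taylor series about the centres $x_j$ of the discs, we get
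$\iota=\sum_m\ell_m\otimes e_m$. By Cauchy's estimates, $\|\ell_m\|\,\|e_m\|$ decays
geometrically. So whenever $\mc M_s$ is bounded,
\[
 \mc L_{H,s}=\sum_m\ell_m\otimes\mc M_se_m
\]
is nuclear of order $0$.

Up to the symmetry $J$, the only infinite series in $\mc M_s$ is
\[
 \sum_{n\ge1}\tau_s(h_1^n)f(x)=\sum_{n\ge1}\Big(\frac\omega{\omega+n\lambda}\Big)^{2s}
 f\Big(1-\frac2{\omega+n\lambda}\Big),\qquad\omega=\frac2{1-x}.
\]
By Lemma~\ref{discs}(ii), $\omega$ stays in a compact subset of $\{\Rea\omega>0\}$. The series
therefore converges absolutely in operator norm, and is holomorphic in $s$, for
$\Rea s>\frac12$. For $M\in\N$ write $f(x)=\sum_{k<M}c_k(f)(x-1)^k+(x-1)^Mf_M(x)$, where $c_k(f)$
and $f_M$ depend boundedly on $f\in B(\mc E_1')$. The contribution of the last term is
holomorphic for $\Rea s>(1-M)/2$. The $k$-th term contributes
\[
 c_k(f)\,(-2)^k\,\omega^{2s}\lambda^{-2s-k}\,\zeta(2s+k,\,1+\omega/\lambda),
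\]
where $\zeta$ is the Hurwitz zeta function. Thus $\mc M_s$ is meromorphic on $\C$, with at most
simple poles at the points $s_k=(1-k)/2$. Its residue at $s_k$ depends only on one Taylor
coefficient of $f_1$ and one of $f_{q-1}$, so it has rank at most $2$.

It follows that each minor in \eqref{minors} has a pole of order at most $2$ at $s_k$. The series
\eqref{minors} converges locally uniformly away from these points. By the maximum principle,
after multiplication by $(s-s_k)^2$ it also converges uniformly near $s_k$. This proves the
claims on $\det(1-\mc L_{H,s})$ as a meromorphic function. The same argument applies to
$\mc L_{H,s}^\pm$. Their residues depend only on one Taylor coefficient of $f_{q-1}$ and so have
rank at most $1$.

\subsection{The Fredholm determinant}

Let $\Rea s>1$. We have $\Tr\mc L_{H,s}^n=\sum_m\ell_m(\mc L_{H,s}^{n-1}\mc M_se_m)$. Inserting
\eqref{fast} gives an absolutely convergent sum over sequences of $n$ branches. Only diagonal
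blocks contribute, so the sequences that occur are those in which every two cyclically adjacent
types form an admissible pair. We call these sequences \emph{cycles}. The product $\gamma$ of a
cycle maps the relevant disc $\overline{\mc E_j}$ into $\mc E_j'$. It thus has exactly one fixed
point there, which is attracting, with multiplier $N(\gamma)^{-1}$. The cycle contributes
\[
 \sum_{m\ge0}\frac1{2\pi i}\oint_{\partial\mc E_j}
 \frac{\gamma'(x)^s(\gamma.x-x_j)^m}{(x-x_j)^{m+1}}\,dx
 =\frac1{2\pi i}\oint_{\partial\mc E_j}\frac{\gamma'(x)^s}{x-\gamma.x}\,dx
 =\frac{N(\gamma)^{-s}}{1-N(\gamma)^{-1}}.
\]

It remains to count the cycles. We apply the conjugacy theorem for free products
\cite[Theorem~IV.1.4]{LS77} to $\langle S\rangle*\langle U\rangle$. It says that each element of
infinite order is conjugate to a nonempty word $U^{k_1}S\cdots U^{k_l}S=A_{k_1}\cdots A_{k_l}$,
and that this word is unique up to rotation. In particular, an element is an $m$-th power if and
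only if its word is an $m$-fold repetition. Nonempty parabolic words have trace $2$. Hyperbolic
words have $ad=1+bc\ge2$ by Lemma~\ref{words}(ii), and hence trace greater than $2$.

In a hyperbolic word, read cyclically, merge each maximal run of $A_1$ or of $A_{q-1}$ into one
branch. This gives a bijection between hyperbolic conjugacy classes and cycles up to rotation,
and it respects powers. If the primitive class $[p]$ has $n(p)$ branches, then $[p^m]$
corresponds to exactly $n(p)$ cycles, each of length $m\,n(p)$. For small $z$ we obtain
\begin{align*}
 \det(1-z\mc L_{H,s})
 &=\exp\Big(-\sum_{[p]}\sum_{m\ge1}\frac{z^{m\,n(p)}}m\,\frac{N(p)^{-ms}}{1-N(p)^{-m}}\Big)\\
 &=\prod_{[p]}\prod_{k\ge0}\big(1-z^{n(p)}N(p)^{-s-k}\big).
\end{align*}
The last product converges uniformly for $|z|\le1$, because the product for $Z(s)$ converges
absolutely. The identity therefore persists for $|z|\le1$, and $z=1$ gives
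$\det(1-\mc L_{H,s})=Z(s)$.

\subsection{Factorization}

The operator $\mc L_{H,s}$ commutes with the involution
\[
 (f_1,f_r,f_{q-1})\mapsto(f_{q-1}\circ J,\ f_r\circ J,\ f_1\circ J).
\]
Its determinant is thus the product of the determinants of its restrictions to the two
eigenspaces. Forgetting $f_1$ identifies the $\pm1$-eigenspace with the space $B^\pm$ of pairs
$(f_{q-1},f_r)$ such that $f_r\circ J=\pm f_r$. Since $h_kJ=Jh_{q-k}$, the operator
$\mc L_{H,s}$ acts on $B^\pm$ as $\mc L_{H,s}^\pm$. The range of $\mc L_{H,s}^\pm$ lies in
$B^\pm$, so restricting it to $B^\pm$ changes neither its nonzero eigenvalues nor their
multiplicities. Hence
\[
 \det(1-\mc L_{H,s})=\det(1-\mc L_{H,s}^+)\det(1-\mc L_{H,s}^-),
\]
and Theorem~\ref{thmB} is proved. \qed

\end{document}
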